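\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\operatorname{Scal}_g}
\newcommand{\cns}{\mathfrak{c}_{n,s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Mo}{M\setminus\{x_0\}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stability for the Hardy-Sobolev equation]{Stability and infinite-energy blow-up for the Hardy-Sobolev equation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
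Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, $x_0\in M$ and $s\in(0,2)$. We characterize the continuous potentials $h$, with $\Delta_g+h$ coercive, near which the positive solutions of
\[
\Delta_gu+hu=d_g(x_0,x)^{-s}u^{2^\star(s)-1},\qquad 2^\star(s)=2(n-s)/(n-2),
\]
are uniformly bounded. No energy bound is assumed. For $n\ge4$, Cheikh-Ali and Mazumdar proved compactness when $h(x_0)<\frac{(n-2)(6-s)}{12(2n-2-s)}\sg(x_0)$. Above this threshold we show that there is no obstruction if $n=4,5$. If $n=6$ the only obstruction is a solution with a prescribed value at $x_0$, and if $n\ge7$ it is a singular solution made of infinitely many bubbles.

For $n\le6$ the energy is always bounded, and compactness holds for an open and dense set of potentials. For $n\ge7$, every manifold carries a nonempty open set of potentials each of which admits solutions of arbitrarily large energy.
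\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines when the a priori bounds for the critical Hardy-Sobolev equation on a closed manifold are stable.

Let $(M,g)$ be smooth, closed and connected, of dimension $n\ge3$. Given $x_0\in M$ and $s\in(0,2)$, write $r:=d_g(x_0,\cdot)$ and $2^\star(s):=2(n-s)/(n-2)$. With $\Delta_g:=-\operatorname{div}_g\nabla$, the equation is
\begin{equation}\label{HS}
\Delta_gu+hu=\frac{u^{2^\star(s)-1}}{r^s},\qquad u>0\quad\text{in }\Mo.
\end{equation}
A \emph{solution} for the potential $h$ is a function $u\in C^0(M)\cap H_1^2(M)$ satisfying \eqref{HS} weakly. Let $\HH\subset C^0(M)$ be the open set of potentials for which $\Delta_g+h$ is coercive. We say that \emph{compactness holds} for $h\in\HH$ if there is $\Lambda$ such that all solutions satisfy
\begin{equation}\label{bd}
\|u\|_{C^0(M)}+\|1/u\|_{C^0(M)}\le\Lambda.
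\end{equation}
We call $h$ \emph{stable} if a single $\Lambda$ works for all potentials in a $C^0$-neighbourhood of $h$. For $n\ge4$ the relevant quantity is
\[
\varphi_h:=h(x_0)-\cns\sg(x_0),\qquad \cns:=\frac{(n-2)(6-s)}{12(2n-2-s)}.
\]
For $n=3$ it is the mass $m_h$, defined through the Green's function of $\Delta_g+h$ by $G_h(x_0,\cdot)=(4\pi r)^{-1}+m_h+o(1)$ as $r\to0$.

Jaber \cite{Ja} found solutions when $\varphi_h<0$, or when $m_h>0$ if $n=3$. Cheikh-Ali \cite{CA} showed that blow-up with minimal energy forces these quantities to vanish. The closest work to ours is that of Cheikh-Ali and Mazumdar \cite{CAM}. They proved \eqref{bd}, with no energy bound, for $h\in C^1(M)$ such that $\varphi_h<0$ if $n\ge4$ and $m_h\neq0$ if $n=3$. When $\varphi_h=0$, $h\in C^2(M)$ and $n\ge7$, Cheikh-Ali and Robert \cite{CAR} constructed one-bubble blow-up for potentials converging to $h$. When $\varphi_h>0$, Chen \cite{Ch} obtained blow-up by lowering the exponent. To our knowledge, compactness for \eqref{HS} itself was open for $\varphi_h>0$.

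In the case $s=0$, Druet \cite{Dr2} proved compactness below the threshold. He also analysed sequences of bounded energy on both sides of it \cite{Dr1}, and found that dimension six is exceptional; see also Robert-V\'etois \cite{RV}. Towers with a fixed number of bubbles were built for $n\ge7$, with potentials converging to the threshold, by Morabito-Pistoia-Vaira \cite{MPV} and Premoselli \cite{Pr}. Blow-up with infinite energy was found by Chen-Lin \cite{CL} for the prescribed scalar curvature equation, and by Chen-Wei-Yan \cite{CWY} for symmetric potentials.

Our criterion involves the constant
\[
\kappa_s:=\frac{[4(6-s)]^{\frac2{2-s}}}{8(2-s)}\,B\Big(\frac6{2-s},\frac2{2-s}\Big),
\]
where $B$ is Euler's Beta function. It also involves a class of singular solutions: a \emph{tower} for $h$ is a function $u\in C^1(\Mo)$ satisfying \eqref{HS} weakly in $\Mo$ and
\[
0=\liminf_{x\to x_0}r^{\frac{n-2}2}u<\limsup_{x\to x_0}r^{\frac{n-2}2}u.
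\]

\begin{theorem}\label{T1}
A potential $h\in\HH$ is stable if and only if one of the following holds:
\begin{itemize}
\item $n=3$ and $m_h\ne0$;
\item $n\in\{4,5\}$ and $\varphi_h\ne0$;
\item $n=6$, $\varphi_h\ne0$, and no solution satisfies $u(x_0)=\kappa_s\varphi_h$;
\item $n\ge7$, $\varphi_h\neq0$, and there is no tower for $h$.
\end{itemize}
\end{theorem}

There is no tower when $\varphi_h<0$, so Theorem \ref{T1} contains the main theorem of \cite{CAM}. The next two results show that the obstructions are exceptional up to dimension six, and are not exceptional from dimension seven on.

\begin{theorem}\label{T2}
Let $3\le n\le6$.
\begin{itemize}
\item[(i)] The solutions of \eqref{HS} are bounded in $H_1^2(M)$ by a constant depending only on $M,g,x_0,s$ and $\|h\|_\infty$.
\item[(ii)] The stable potentials form an open and dense subset of $\HH$.
\item[(iii)] If $n\ge4$, compactness fails on a residual subset of the set of unstable potentials. Hence $h$ is stable if and only if compactness holds for every potential near $h$. If $n=6$, compactness fails for some $h$ with $\varphi_h>0$.
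\end{itemize}
\end{theorem}

Let $\mathcal W$ be the interior of the set of $h\in\HH$ whose solutions are unbounded in $H_1^2(M)$. Since $\mathcal W$ is open, smooth potentials are dense in it.

\begin{theorem}\label{T3}
Let $n\ge7$ and $h_0\in\HH$.
\begin{itemize}
\item[(i)] If $\varphi_{h_0}=0$, then $h_0$ lies in the closure of $\mathcal W$.
\item[(ii)] If $\varphi_{h_0}>0$, there exist $h_1\in\mathcal W$ and a stable $h_2\in\HH$ which both coincide with $h_0$ near $x_0$.
\item[(iii)] If $\varphi_{h_0}\ne0$, every set of solutions for $h_0$ that is bounded in $H_1^2(M)$ satisfies \eqref{bd} for some $\Lambda$.
\end{itemize}
\end{theorem}

Thus for $n\ge7$ no condition on the germ of $h$ at $x_0$ can decide compactness above the threshold. The three theorems also give the following at once.

\begin{corollary}
Let $n\ge4$. Compactness holds for all $h\in\HH$ with $\varphi_h\ne0$ if and only if $n\in\{4,5\}$. For $n\ge7$ there are smooth counterexamples on every $(M,g)$.
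\end{corollary}

Some finer questions are not answered here. The instability caused by $u(x_0)=\kappa_s\varphi_h$ or by a tower is proved in the $C^0$ topology only, and the potentials in Theorem \ref{T2}(iii) are only known to be continuous. We do not decide compactness for each individual unstable potential, nor whether Theorem \ref{T2}(iii) extends to $n\ge7$.

The proofs use cylindrical coordinates, in which the Pohozaev integral becomes an energy, as in \cite{CGS,KMPS}. We add an explicit correction to this energy, after which the curvature enters only through $\varphi_h$. A bubble of scale $\mu$ lying on a profile of scale $\nu$ must then satisfy $(\mu/\nu)^{(n-2)/2}\approx C\varphi_h\mu^2$. For $s=0$ this law appears in \cite{MPV,Pr}. It can be iterated indefinitely, with a fixed potential, exactly when $n\ge7$. For the constructions we borrow from Premoselli \cite{Pr} the idea of a reduction in a sup-norm weighted by the sum of the bubbles. Here the estimates must be uniform in the number of bubbles.

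Section \ref{S2} collects notation and known facts. Section \ref{S3} derives the theorems from Proposition \ref{PA}, which gives necessary conditions for blow-up, and Proposition \ref{PB}, which constructs blow-up. These are proved in Sections \ref{S4} and \ref{S5}. We pass to subsequences without mention, and $A\asymp B$ means $B/C\le A\le CB$.

\section{Preliminaries and notations}\label{S2}

Set $a:=(n-2)/2$, $q:=2^\star(s)$ and $p:=q-1$. Fix $\gamma\in(n/2,n/s)$, so that $r^{-s}\in L^\gamma(M)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and let $\chi_\ell:=\chi(r/\ell)$. With $\xi$ the Euclidean metric, the bubble
\[
U(X):=\dd\,(1+|X|^{2-s})^{-\frac{n-2}{2-s}},\qquad \dd:=[(n-2)(n-s)]^{\frac{n-2}{2(2-s)}},
\]
solves $\Delta_\xi U=|X|^{-s}U^p$. Define $V$ by $V(\ln|X|)=|X|^aU(X)$. Then $V$ is even, $V'>0$ on $(-\infty,0)$, $V''=a^2V-V^p$, and $V(t)\sim\dd e^{-a|t|}$ at infinity. For $n\ge5$,
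\[
I:=\int_\R e^{2t}V^2dt=-\int_\R e^{2t}VV'dt=\frac{\dd^2}{2-s}B\Big(\frac n{2-s},\frac{n-4}{2-s}\Big).
\]
In particular $\kappa_s=I/(8\dd)$ when $n=6$.

A family of potentials is \emph{admissible} if it is bounded in $C^0(M)$ and uniformly coercive. Bounded perturbations of $h_0\in\HH$ that are small in $L^1$ form such a family. We use four known facts.
\begin{itemize}
\item[(F1)] Uniformly on admissible families, $G_h(x,x')\asymp d_g(x,x')^{2-n}$, and $(n-2)|\mathbb S^{n-1}|\,d_g(x,x')^{n-2}G_h(x,x')\to1$ as $d_g(x,x')\to0$. See \cite[Appendix A]{DHR}. If $n=3$, elliptic regularity shows that $R_h:=G_h(x_0,\cdot)-(4\pi r)^{-1}$ is H\"older continuous and that $r|\nabla R_h|\to0$ at $x_0$. Moreover $m_h-m_{h+\lambda}=\lambda\int_MG_h(x_0,\cdot)G_{h+\lambda}(x_0,\cdot)\,dv_g$ for constant $\lambda$, so $m_{h+\lambda}$ is strictly decreasing in $\lambda$.
\item[(F2)] Positive solutions of $\Delta u+bu=Ku^p$ in a unit ball are uniformly bounded in the half ball, if $b$ is bounded, $K\asymp1$ is uniformly Lipschitz, and the metric ranges in a compact family. As $p<\frac{n+2}{n-2}$, this follows from the Liouville theorem of \cite{GS} and the doubling argument of \cite{PQS}.
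\item[(F3)] Every positive $C^2$ solution of $\Delta_\xi u=|X|^{-s}u^p$ in $\R^n\setminus\{0\}$ is radial \cite{CC}; see also \cite{Ya}. So is every positive harmonic function in $\R^n\setminus\{0\}$, by the theorems of B\^ocher and Liouville.
\item[(F4)] The kernel of $\Delta_\xi-p|X|^{-s}U^{p-1}$ in $D^2_1(\R^n)$ is spanned by $Z:=|X|^{-a}V'(\ln|X|)$ \cite{Ro}.
\end{itemize}

A solution $u$ is \emph{nondegenerate} if $\Delta_g+h-pr^{-s}u^{p-1}$ has trivial kernel in $H_1^2(M)$.

\begin{lemma}\label{Lnd}
\begin{itemize}
\item[(a)] A nondegenerate solution is isolated in $C^0(M)$. Under $L^\gamma$-small perturbations of $h$ it persists, stays nondegenerate and varies continuously in $C^0(M)$.
\item[(b)] If $u$ is a solution for $h$, there are pairs $(u',h')$ arbitrarily $C^0$-close to $(u,h)$ such that $u'$ is a nondegenerate solution for $h'$.
\item[(c)] For a dense set of $h\in\HH$, all solutions are nondegenerate.
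\end{itemize}
\end{lemma}

\begin{proof}
Solutions are the positive zeros of the smooth map
\[
F(u,h):=u-(\Delta_g+1)^{-1}\big(r^{-s}u^p+(1-h)u\big)\in C^0(M).
\]
The operator $\partial_uF$ is a compact perturbation of the identity, so (a) is the implicit function theorem. The range of $\partial_hF$ on $C^0(M)$ contains $C^\infty(M)$. Hence $dF$ is onto, and (c) follows from the Sard-Smale theorem \cite{Sm}.

For (b), take $f\in C_c^\infty(\Mo)$. Then $u_\lambda:=ue^{\lambda f}$ is a solution for a continuous potential $h_\lambda$, and $h_\lambda\to h$ as $\lambda\to0$. Evaluated at $u_\lambda\psi$, the linearized quadratic form equals
\[
Q_\lambda(\psi)=\int_M\big(u_\lambda^2|\nabla\psi|^2-(p-1)r^{-s}u_\lambda^{p+1}\psi^2\big)dv_g .
\]
Let $0\neq\psi\in\ker Q_0$; note that $\psi$ is not constant. The derivative $\dot Q(\psi)$ at $\lambda=0$ is the integral of $f$ against an $L^1$ function. For $f\equiv1$ it would equal $(1-p)\int u^2|\nabla\psi|^2\neq0$, so it is nonzero for some $f\in C_c^\infty(\Mo)$. The kernel of $Q_\lambda$ is isomorphic to that of its Schur complement on $\ker Q_0$, which is $\lambda\dot Q+O(\lambda^2)$. So the dimension of the kernel drops for small $\lambda\ne0$. Finitely many repetitions give (b).
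\end{proof}

\section{Proof of main results}\label{S3}

On an admissible family, an upper bound in \eqref{bd} implies a lower bound. Indeed, (F1) gives $\|u\|_\infty\le C\|u\|_\infty^p$, so $\|u\|_\infty\ge1/C$, and the Harnack inequality applies since $h-r^{-s}u^{p-1}$ is bounded in $L^\gamma$. Thus $h$ is unstable exactly when there are $h_\al\to h$ with solutions such that $\|u_\al\|_\infty\to\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
The conditions are sufficient by Proposition \ref{PA}. If $m_h=0$ (for $n=3$) or $\varphi_h=0$ (for $n\ge4$), then $h$ is unstable by Proposition \ref{PB}(i). If $n\geq7$ and there is a tower, we use Proposition \ref{PB}(iii). Finally, let $n=6$ and $u(x_0)=\kappa_s\varphi_h$. Given $\delta>0$, Lemma \ref{Lnd}(b) provides a nondegenerate solution $u_0$ for some $h_0$ with
\begin{equation}\label{near}
\|h_0-h\|_\infty<\delta,\qquad |u_0(x_0)/\kappa_s-\varphi_{h_0}|<\delta.
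\end{equation}
By Proposition \ref{PB}(ii), there are arbitrarily large solutions for potentials within $2\delta$ of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) is contained in Corollary \ref{Cen}.

(ii) Openness is clear. For $n\le5$, density follows from Theorem \ref{T1} by adding small constants to $h$. Let $n=6$. By Lemma \ref{Lnd}(c) it suffices to approximate a potential $h$ whose solutions are all nondegenerate, and hence countable. Choose a small $\lambda$ such that $\kappa_s(\varphi_h+\lambda)$ is neither zero nor the value at $x_0$ of a solution for $h$. Then $h+\lambda\chi_\ell$ is stable for small $\ell$. Otherwise Theorem \ref{T1} yields solutions $u_\ell$, $\ell\to0$, with $u_\ell(x_0)=\kappa_s(\varphi_h+\lambda)$. They are bounded by Lemma \ref{Lpk}, so they converge uniformly to a solution for $h$ with the same value at $x_0$, a contradiction.

(iii) The set $\mathcal U$ of unstable potentials is closed in $\HH$, so it is a Baire space. Let $\mathcal O_N$ be the open set of potentials having a nondegenerate solution with $\|u\|_\infty>N$. We show that $\mathcal O_N\cap\mathcal U$ is dense in $\mathcal U$. Fix $h\in\mathcal U$ and $\delta>0$.

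Suppose $\varphi_h=0$. By instability and Lemma \ref{Lnd}(b), there is $h'\in\mathcal O_N$ within $\delta$ of $h$. For small $\ell$, the potential $h'-\varphi_{h'}\chi_\ell$ is in $\mathcal O_N$ by Lemma \ref{Lnd}(a), and in $\mathcal U$ by Theorem \ref{T1}. It is within $2\delta$ of $h$.

Otherwise $n=6$, and we take $(u_0,h_0)$ as in \eqref{near}. Proposition \ref{PB}(ii) and Lemma \ref{Lnd}(b) give $h'\in\mathcal O_N$ with $\|h'-h_0\|_\infty<2\delta$ and $\|h'-h_0\|_\gamma$ as small as we wish. So $h'$ also has a nondegenerate solution $u'$ close to $u_0$, with $|u'(x_0)/\kappa_s-\varphi_{h'}|<3\delta$. For small $\ell$, all the potentials $h'+\lambda\chi_\ell$ with $|\lambda|\le3\delta$ lie in $\mathcal O_N$, and they have solutions $u_\lambda$ close to $u'$ and continuous in $\lambda$. By the intermediate value theorem, $u_\lambda(x_0)=\kappa_s(\varphi_{h'}+\lambda)$ for some $\lambda$. This potential is in $\mathcal U$ and within $6\delta$ of $h$.

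Compactness therefore fails on the residual set $\mathcal U\cap\bigcap_N\mathcal O_N$. For $n=6$, nondegenerate solutions exist for some potential, by Proposition \ref{PB}(i) and Lemma \ref{Lnd}(b). Starting from one, the same intermediate value argument with a large range of $\lambda$ gives $h\in\mathcal U$ with $\varphi_h>0$. So the residual set meets the open set $\{\varphi_h>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (i), apply Proposition \ref{PB}(iv) with $\psi=\delta\chi$ and $\delta>0$ small. To get $h_1$ in (ii), take for $\psi$ a large multiple of a nonzero, nonnegative function in $C_c^\infty(0,1)$. In both cases \eqref{psi} holds because $V'>0$ on $(-\infty,0)$.

To get $h_2$, let $f\ge0$ be continuous, nonzero, and zero near $x_0$. Let $\lambda_*>0$ be such that $\Delta_g+h_*$, with $h_*:=h_0-\lambda_*f$, has first eigenvalue zero. By Lemma \ref{Lcyl}, a tower for $h_*$ satisfies $u+r|\nabla u|\le Cr^{-a}$, and so solves the equation in the sense of distributions on $M$. Testing with the first eigenfunction shows that there is none. As $\varphi_{h_*}>0$, Proposition \ref{PA}(ii) bounds all solutions for all potentials near $h_*$. Hence $h_2:=h_0-\lambda f$ is stable for $\lambda<\lambda_*$ close to $\lambda_*$.

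Part (iii) follows from Proposition \ref{PA}(i)--(ii) and Fatou's lemma.
\end{proof}

\section{Controlling the blow-up}\label{S4}

\begin{prop}\label{PA}
Let $h_\al\to h$ in $C^0(M)$, and let $u_\al$ be solutions for $h_\al$ with $\|u_\al\|_\infty\to\infty$. Then $u_\al\to u_\infty$ in $C^1_{\rm loc}(\Mo)$, where $u_\infty$ is zero, a solution, or a tower for $h$. Moreover:
\begin{itemize}
\item[(i)] Towers for $h$ exist only if $n\ge7$ and $\varphi_h\ge0$. Each satisfies $\int_Mr^{-s}u^q\,dv_g=\infty$.
\item[(ii)] If $n\ge7$ and $u_\infty$ is not a tower, then $\varphi_h=0$.
\item[(iii)] If $n\le6$ and $u_\infty\not\equiv0$, then $n=6$ and $u_\infty(x_0)=\kappa_s\varphi_h$.
\item[(iv)] If $h\in\HH$ and $u_\infty\equiv0$, then $m_h=0$ when $n=3$, and $\varphi_h=0$ when $n\ge4$.
\end{itemize}
\end{prop}

Part (i) is a statement about $h$ alone and does not involve the sequence. Throughout this section the potentials are bounded in $C^0(M)$, and the constants depend on this bound. We fix $t_0<0$ with $|t_0|$ large.

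For use in Section \ref{S5} we allow a source term. A \emph{quasi-solution} is a positive function $u\in C^1(\Mo)$ such that
\[
\Delta_gu+hu=r^{-s}u^p+r^{-a-2}Y(\ln r)\quad\text{in }\Mo,
\]
where $Y\in C^0_c(-\infty,t_0)$ and $D:=\sup|Y(\ln r)|/(r^au)\le1$. In geodesic polar coordinates $(r,\theta)$, put $t:=\ln r$ and $v(t,\theta):=r^au$. We have $g=r^2(dt^2+g_t)$, where $g_t$ equals the round metric up to $O(e^{2t})$, together with its derivatives. Let $J$ be the volume density of $g_t$ relative to the round metric, and
\[
j:=\partial_t\ln J=-\tfrac13e^{2t}\operatorname{Ric}_{x_0}(\theta,\theta)+O(e^{3t}).
\]
The equation becomes
\begin{equation}\label{cyl}
v_{tt}-\Delta_{g_t}v-a^2v+v^p=e^{2t}hv-j(v_t-av)-Y .
\end{equation}
Denote by $\langle\cdot\rangle$ the average on the round sphere, and set
\begin{gather*}
y:=\langle v\rangle,\qquad \eta:=y^{-1}\sup_\theta\big(|v-y|+|v_t-y'|+|\nabla_\theta v|\big),\\
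E:=\Big\langle\frac12v_t^2-\frac12|\nabla_\theta v|_{g_t}^2-\frac{a^2}2v^2+\frac{v^q}q\Big\rangle .
\end{gather*}

\begin{lemma}\label{Lcyl}
Quasi-solutions satisfy $r^au\le C$ on $\Mo$. For $t\le t_0$ they satisfy $v\asymp y$ and $|v_t|+|\nabla_\theta v|\le Cy$. If $t_\al\to-\infty$ and $D_\al\to0$, then $v_\al(t_\al+\cdot)/y_\al(t_\al)$ converges in $C^1_{\rm loc}$ to a function of $t$ alone. In particular $\eta_\al(t_\al)\to0$.
\end{lemma}

\begin{proof}
The first bound is \cite[Lemma 4.1]{CAM} for solutions. In general it follows from (F2), applied to \eqref{cyl} on unit pieces of the cylinder and to the original equation away from $x_0$. Then \eqref{cyl} is a linear equation with bounded coefficients, and the Harnack inequality and $W^{2,m}$ estimates give the other bounds and the convergence. The limit $w$ is positive and solves $w_{tt}-\Delta_\theta w-a^2w+\lambda w^p=0$ on $\R\times\mathbb S^{n-1}$ for some $\lambda\ge0$. By (F3) it does not depend on $\theta$.
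\end{proof}

Averaging \eqref{cyl}, with an integration by parts on the sphere, shows that $y\in C^2$ and
\begin{equation}\label{ode}
y''=a^2y-\langle v^p\rangle-Y+O(e^{2t}y).
\end{equation}
The next lemma is our corrected Pohozaev identity. Put
\[
\Phi(t):=\langle h\rangle-\cns\sg(x_0),\qquad \NN(\tau):=\int_{-\infty}^\tau e^{2t}y^2dt .
\]

\begin{lemma}\label{Lpo}
Let $u$ be a quasi-solution with $\liminf_{t\to-\infty}y=0$. There is a function $\tilde y=y'+O(e^{2t}y)$ such that $\MM(\tau):=\int_{-\infty}^\tau Y\tilde y\,dt$ satisfies, for $\tau\le t_0$,
\begin{equation}\label{po1}
\MM(\tau)=-E(\tau)+\int_{-\infty}^\tau e^{2t}\Big(\Phi yy'+O\big((\eta+e^t)y^2\big)\Big)dt+O\big(e^{2\tau}y(\tau)^2\big).
\end{equation}
Consequently, for any bounded constant $\varphi$,
\begin{equation}\label{po2}
\MM(\tau)=-E(\tau)-\Big(\varphi+O\big(\sup_{t\le\tau}(|\Phi-\varphi|+\eta+e^t)\big)\Big)\NN(\tau)+O\big(e^{2\tau}y(\tau)^2\big).
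\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:=\sg(x_0)/(3n)$, so that $\langle j\rangle=-\beta e^{2t}+O(e^{3t})$. Write $\equiv$ for equality up to $O(e^{2t}(\eta+e^t)y^2)$. Multiply \eqref{cyl} by $v_t$ and average. The terms coming from $\partial_tg_t$ and $\nabla_\theta J$ contain a factor $e^{2t}\nabla_\theta v$, so
\[
E'\equiv e^{2t}\big(\langle h\rangle yy'+\beta y'^2-a\beta yy'\big)-Yy'.
\]
From this, \eqref{ode}, and $E=\frac12y'^2-\frac{a^2}2y^2+\frac1qy^q+O(\eta y^2)$, we get
\begin{align*}
(e^{2t}E)'&\equiv e^{2t}\big(y'^2-a^2y^2+\tfrac2qy^q-Yy'\big),\\
(e^{2t}yy')'&\equiv e^{2t}\big(2yy'+y'^2+a^2y^2-y^q-Yy\big).
\end{align*}
Define
\[
Q:=\frac{\beta e^{2t}}{q+2}\Big(qE+2yy'+\frac{a^2(q-2)}2y^2\Big),\qquad
\tilde y:=y'-\frac{\beta e^{2t}}{q+2}(qy'+2y).
\]
The terms in $y^q$ and $y^2$ cancel in $Q'$, and
\[
Q'\equiv\beta e^{2t}\Big(y'^2+\frac{4+a^2(q-2)}{q+2}\,yy'\Big)-Y(y'-\tilde y).
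\]
Since $q-2=(2-s)/a$ and $q+2=(2n-2-s)/a$,
\[
a+\frac{4+a^2(q-2)}{q+2}=\frac{n(n-2)(6-s)}{4(2n-2-s)}=3n\,\cns .
\]
Hence $(E-Q)'\equiv e^{2t}\Phi yy'-Y\tilde y$. As $|E|\le Cy^2$ and $|Q|\le Ce^{2t}y^2$, the function $E-Q$ tends to zero along a sequence $t\to-\infty$. Integration gives \eqref{po1}. Then \eqref{po2} follows from $\int_{-\infty}^\tau e^{2t}yy'dt=\frac12e^{2\tau}y(\tau)^2-\NN(\tau)$.
\end{proof}

We evaluate this identity in two situations.

\begin{lemma}\label{Lbal}
Let $u_\al$ be quasi-solutions as in Lemma \ref{Lpo}, with $D_\al\to0$, and let $t_\al=\ln\mu_\al\to-\infty$.

\smallskip\noindent{\rm(a)} Let $\nu_\al$ be bounded, with $\mu_\al/\nu_\al\to0$, and set $\tau_\al:=\frac12\ln(\mu_\al\nu_\al)$. Assume that $y_\al\le CV(\cdot-t_\al)$ on $[t_\al,\tau_\al]$ and that, locally uniformly,
\[
y_\al(t_\al+t)\to V(t),\qquad (\nu_\al/\mu_\al)^{a/2}\,y_\al(\tau_\al+t)\to2\dd\cosh(at).
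\]
If $n\le5$, or if $n=6$ and $\nu_\al\to0$, then
\begin{equation}\label{b1}
\MM_\al(\tau_\al)=(2a^2\dd^2+o(1))(\mu_\al/\nu_\al)^a .
\end{equation}
If $n\ge6$ and $\sup_{t\le\tau_\al}|\Phi_\al-\varphi|\to0$ for a constant $\varphi$, then
\begin{equation}\label{b2}
\MM_\al(\tau_\al)=(2a^2\dd^2+o(1))(\mu_\al/\nu_\al)^a-(I\varphi+o(1))\mu_\al^2 .
\end{equation}

\noindent{\rm(b)} Assume that $h_\al\to h\in\HH$ in $C^0(M)$, that $y_\al\le CV(\cdot-t_\al)$ on $[t_\al,t_0]$, and that $\mu_\al^{-a}u_\al\to\lambda G_h(x_0,\cdot)$ in $C^1_{\rm loc}(\Mo)$ with $\lambda>0$. Let $\sigma_h:=m_h$ if $n=3$ and $\sigma_h:=-\varphi_h$ if $n\ge4$. If $\sigma_h\neq0$, there is $\tau\le t_0$ such that $\sigma_h\MM_\al(\tau)>0$ for large $\al$.
\end{lemma}

\begin{proof}
We drop the index $\al$, except in $t_\al$.

(a) By Lemma \ref{Lcyl} the convergence at $\tau$ holds for $v$ in $C^1_{\rm loc}$. Therefore $E(\tau)=-(2a^2\dd^2+o(1))(\mu/\nu)^a$ and $e^{2\tau}y(\tau)^2=o((\mu/\nu)^a)$. With $L:=\tau-t_\al\to\infty$, and since $y\le C$,
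\[
\NN(\tau)\le C\mu^2\int_0^Le^{(2-2a)\sigma}d\sigma
=C\nu^2\Big(\frac\mu\nu\Big)^a\int_0^Le^{-2\sigma}e^{-(4-2a)(L-\sigma)}d\sigma .
\]
The last integral is bounded if $n=6$ and tends to zero if $n\le5$. So \eqref{po2} gives \eqref{b1}. If $n\ge6$, dominated convergence gives $\NN(\tau)=(I+o(1))\mu^2$, whence \eqref{b2}.

(b) Let $n\ge4$. For fixed $\tau$ we have $|E(\tau)|+y(\tau)^2=O(\mu^{2a})$. On the other hand $\NN(\tau)/\mu^{2a}\to\infty$ by Fatou's lemma, because $G_h(x_0,\cdot)$ is not square integrable at $x_0$. By \eqref{po2}, $\MM(\tau)/\NN(\tau)$ is as close to $-\varphi_h$ as we wish when $|\tau|$, and then $\al$, are large.

Let $n=3$. Then $\NN(\tau)+e^{2\tau}y(\tau)^2\le C\mu e^\tau+C\mu^2$. Also $\mu^{-1/2}v\to w:=\lambda r^{1/2}G_h(x_0,\cdot)$, and by (F1), as $t\to-\infty$,
\[
w_t+\tfrac12w=\lambda(m_h+o(1))e^{t/2},\quad w_t-\tfrac12w=-\lambda\big(\tfrac1{4\pi}+o(1)\big)e^{-t/2},\quad \nabla_\theta w=o(e^{t/2}).
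\]
So $E(\tau)/\mu\to-\lambda^2m_h/(8\pi)$ as $\al\to\infty$ and then $\tau\to-\infty$. We conclude by \eqref{po2}.
\end{proof}

For the rest of this section $Y=0$, so that $\MM=0$. We next describe the regions where $y$ is small.

\begin{lemma}\label{Lneck}
There is $\delta_0>0$ such that $y''>0$ wherever $y\le\delta_0$ and $t\le t_0$, and the following holds. Let $y\le\delta\le\delta_0$ on $[T_1,T_2]$, with $T_2\le t_0$. Let $y_0$ solve $y_0''=a^2y_0$ with the same end values as $y$. Then
\[
|y/y_0-1|\le C(\delta^{p-1}+e^{2T_2})\le1/2 .
\]
In particular
\begin{equation}\label{neck}
y(t)\le2y(T_1)e^{-a(t-T_1)}+2y(T_2)e^{-a(T_2-t)}.
\end{equation}
If $y\le\delta_0$ on $(-\infty,T_2]$, then $y\le2\delta_0e^{a(t-T_2)}$ there, so $u$ is bounded and is a solution.
\end{lemma}

\begin{proof}
By \eqref{ode}, $y''=(a^2+b)y$ with $|b|\le C(y^{p-1}+e^{2t})$. So $y''\ge a^2y/4$ for suitable $\delta_0$ and $t_0$. Comparison gives $y\le\delta(e^{-a(t-T_1)/2}+e^{-a(T_2-t)/2})$, and hence $\|b\|_{L^1}\le C(\delta^{p-1}+e^{2T_2})$.

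Let $K$ be the Dirichlet Green's function of $-\partial_t^2+a^2$ on $[T_1,T_2]$. By the maximum principle, $K(t,\tau)y_0(\tau)\le K(\tau,\tau)y_0(t)\le y_0(t)/(2a)$. Since $y-y_0=-\int K(\cdot,\tau)b\,y\,d\tau$, we get $|y/y_0-1|\le(2a)^{-1}\|b\|_{L^1}\sup(y/y_0)$, which gives the estimate. For the last assertion let $T_1\to-\infty$.
\end{proof}

Solutions and towers satisfy $|E|\le Ce^{2t}$, by \eqref{po1}, and so do their positive limits in $C^1_{\rm loc}(\Mo)$. Consider a sequence of such functions, and $t_\al\to-\infty$ with $\liminf y_\al(t_\al)>0$. By Lemma \ref{Lcyl} and \eqref{ode}, $y_\al(t_\al+\cdot)$ converges in $C^2_{\rm loc}$ to a positive solution of $y''=a^2y-y^p$ with zero energy. That is,
\begin{equation}\label{tr}
y_\al(t_\al+\cdot)\ \text{converges in $C^2_{\rm loc}(\R)$ to a translate of }V.
\end{equation}
Call \emph{peak} a local maximum point of $y$ in $(-\infty,t_0)$. At a peak $y>\delta_0$, by Lemma \ref{Lneck}. We have three properties, the first two by \eqref{tr}.
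\begin{itemize}
\item[(P1)] If $t_\al\to-\infty$ are peaks, then $y_\al(t_\al+\cdot)\to V$, and the distance from $t_\al$ to the other peaks of $y_\al$ tends to infinity.
\item[(P2)] There is $C$ such that every $t\le-C$ with $y(t)\ge\delta_0$ is within distance $C$ of a peak.
\item[(P3)] On a compact interval without interior peaks, $y$ attains its maximum at an endpoint.
\end{itemize}

\begin{lemma}\label{Lpk}
If $u_\al$ are solutions with $\|u_\al\|_\infty\to\infty$, then $y_\al$ has a peak $t_\al\to-\infty$. If the potentials form an admissible family, then $u_\al(x_0)\to\infty$.
\end{lemma}

\begin{proof}
Without such peaks, (P2) gives $y_\al\le\delta_0$ on a fixed half-line, and $u_\al$ is bounded by Lemmas \ref{Lneck} and \ref{Lcyl}. For the second claim, restrict Green's representation formula to the annulus $|t-t_\al|\le1$. This gives $u_\al(x_0)\ge e^{-at_\al}/C$.
\end{proof}

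\begin{lemma}\label{Ltwo}
Let $u_\al$ be solutions or towers, with consecutive peaks $t_\al=\ln\mu_\al<t'_\al=\ln\nu_\al$ and $t'_\al\to-\infty$. Then the assumptions on $y_\al$ in Lemma \ref{Lbal}(a) hold, and $n\ge7$.
\end{lemma}

\begin{proof}
Fix $R$ large. By (P1) and (P3), $y_\al\le2V(R)$ on $[t_\al+R,t'_\al-R]$, with end values $V(R)+o(1)$. Now \eqref{neck} gives the upper bound. The first estimate of Lemma \ref{Lneck}, with $\al\to\infty$ and then $R\to\infty$, gives the limit at the midpoint $\tau_\al$. Since $\MM_\al=0$, \eqref{b1} excludes $n\le6$.
\end{proof}

\begin{corollary}\label{Cen}
If $n\le6$, there are no towers, and all solutions satisfy $\|u\|_{H_1^2}\le C$.
\end{corollary}

\begin{proof}
By Lemma \ref{Ltwo} there is a uniform $T$ below which $y$ has at most one peak. A tower has a sequence of peaks tending to $-\infty$, by \eqref{tr}, so there is none. For a solution, (P2) shows that $y\le\delta_0$ on a fixed half-line, outside one interval of bounded length. Then \eqref{neck} gives $\int_{-\infty}^{t_0}y^2dt\le C$, and Lemma \ref{Lcyl} gives the bound.
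\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
By Lemma \ref{Lcyl}, $u_\al\to u_\infty$ in $C^1_{\rm loc}(\Mo)$, where $u_\infty$ is zero or positive. If $y_\infty\not\to0$ as $t\to-\infty$, then \eqref{tr} shows that $\liminf y_\infty=0$, so $u_\infty$ is a tower. Otherwise it is zero or a solution, by Lemma \ref{Lneck}.

\begin{step}
Proof of {\rm(i)}.
\end{step}
A tower has consecutive peaks $\ln\mu_j\downarrow-\infty$, and each contributes a fixed amount to $\int r^{-s}u^q$. By Lemma \ref{Ltwo} and \eqref{b2}, we have $n\ge7$ and
\begin{equation}\label{law}
(2a^2\dd^2+o(1))(\mu_{j+1}/\mu_j)^a=(I\varphi_h+o(1))\mu_{j+1}^2 .
\end{equation}
In particular $\varphi_h\ge0$.

\begin{step}
Proof of {\rm(ii)} and {\rm(iii)}.
\end{step}
From now on $u_\infty$ is not a tower. Choose $T<t_0$ with $y_\infty<\delta_0$ on $(-\infty,T]$. Let $t_\al=\ln\mu_\al$ be the largest peak of $y_\al$ below $T$. It exists by Lemma \ref{Lpk}, and $t_\al\to-\infty$. For $R>0$ and $T'\le T$, (P1) and (P3) give
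\begin{equation}\label{small}
y_\al\le\max\{V(R),y_\infty(T')\}+o(1)\quad\text{on }[t_\al+R,T'].
\end{equation}
By \eqref{neck} it follows that
\begin{equation}\label{up}
y_\al(t)\le C\big(\mu_\al^ae^{-at}+b_\al e^{at}\big)\quad\text{on }[t_\al,T],\qquad b_\al:=y_\al(T)\le C.
\end{equation}

Let $n\ge7$ and $\tau=t_\al/2$. Then $|E_\al(\tau)|+y_\al(\tau)^2\le C\mu_\al^a=o(\mu_\al^2)$, while $\NN_\al(\tau)\ge\mu_\al^2/C$. So \eqref{po2} gives $\varphi_h=0$.

Let $n\le6$ and $u_\infty\not\equiv0$. Define $\nu$ by $\dd\nu^{-a}=u_\infty(x_0)$, so that $y_\infty(t)\sim\dd\nu^{-a}e^{at}$ as $t\to-\infty$. Apply Lemma \ref{Lneck} on $[t_\al+R,-R]$, using \eqref{small}, and let $\al\to\infty$ and then $R\to\infty$. With \eqref{up}, this verifies the assumptions of Lemma \ref{Lbal}(a) for $\nu_\al=\nu$. Then \eqref{b1} excludes $n\le5$. For $n=6$, \eqref{b2} gives $8\dd\,u_\infty(x_0)=I\varphi_h$.

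\begin{step}
Proof of {\rm(iv)}.
\end{step}
The lower bound in Lemma \ref{Lneck} gives $y_\al(T-1)\ge\mu_\al^a/C$, so $b_\al\ge\mu_\al^a/C$. Since $b_\al\to0$, the Harnack inequality shows that $u_\al/b_\al$ converges in $C^1_{\rm loc}(\Mo)$ to a positive solution $H$ of $\Delta_gH+hH=0$. If $\mu_\al^a/b_\al\to0$, then $H$ is bounded by \eqref{up}. It then solves the equation on all of $M$, contradicting coercivity. Hence $b_\al\asymp\mu_\al^a$ and $H\le Cr^{2-n}$, so $H$ is a positive multiple of $G_h(x_0,\cdot)$. Lemma \ref{Lbal}(b) applies, and $\MM_\al=0$ forces $\sigma_h=0$.
\end{proof}

\section{Producing the blow-up}\label{S5}

\begin{prop}\label{PB}
Let $h_0\in\HH$.
\begin{itemize}
\item[(i)] Assume $m_{h_0}=0$ if $n=3$, and $\varphi_{h_0}=0$ if $n\ge4$. Then there are constants $\lambda_\al\to0$ and solutions for $h_0+\lambda_\al$ with $\|u_\al\|_\infty\to\infty$.
\item[(ii)] Let $n=6$, and let $u_0$ be a nondegenerate solution for $h_0$ such that $|u_0(x_0)/\kappa_s-\varphi_{h_0}|<\delta$. For small $\ell$ there are $\lambda_\ell\in[-\delta,\delta]$ and solutions $u_\ell$ for $h_0+\lambda_\ell\chi_\ell$, with $\|u_\ell\|_\infty\to\infty$ as $\ell\to0$.
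\item[(iii)] If there is a tower for $h_0$, then $h_0$ is unstable.
\item[(iv)] Let $n\ge7$. Let $\psi\ge0$ be continuous on $[0,\infty)$ and zero on $[1,\infty)$, with
\begin{equation}\label{psi}
\varphi_*:=\varphi_{h_0}+\psi(0)>0,\qquad \int_\R\psi(e^\sigma)e^{2\sigma}VV'd\sigma>I\varphi_{h_0}.
\end{equation}
If $\ell$ is small and $\|h-h_0-\psi(r/\ell)\|_\infty\le\ell$, then for every $k\ge1$ there is a solution for $h$ with $\int_Mr^{-s}u^qdv_g\ge k/C$. In particular $h_0+\psi(r/\ell)\in\mathcal W$.
\end{itemize}
\end{prop}

We first solve the equation up to one multiplier per bubble. Let $h$ range in an admissible family and write $\GG:=(\Delta_g+h)^{-1}$. Let $u_0$ be either zero or a fixed nondegenerate solution for $h_0$. Given $k\ge1$ and scales $\mu_j=e^{t_j}$ with $\mu_1>\dots>\mu_k$, set
\[
\eps:=\mu_1+\max_{j<k}\frac{\mu_{j+1}}{\mu_j}+\|(h-h_0)u_0\|_{L^1}.
\]
Below, $o(1)$ refers to $\eps\to0$, and all estimates are uniform in $j$ and $k$. Define
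\[
U_0:=u_0,\qquad U_j:=r^{-a}V(\ln r-t_j),\qquad f_j:=r^{-s}U_j^p,\qquad W:=\sum_{j=0}^k\GG f_j,
\]
and let $\|\phi\|_W:=\|\phi/W\|_\infty$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta V'=1$, and put $Y_j:=r^{-a-2}\zeta(\ln r-t_j)$ for $1\le j\le k$.

\begin{lemma}\label{LS}
For $\eps$ small, independently of $k$, there are $u\in C^0(M)$ and $c\in\R^k$ such that
\[
\Delta_gu+hu=r^{-s}u^p+\sum_{j=1}^kc_jY_j,\qquad \|u-W\|_W+\max_j|c_j|=o(1).
\]
For each $k$ they depend continuously on $(h,\mu_1,\dots,\mu_k)$. Moreover,
\begin{equation}\label{prof}
r^au\asymp\sum_{j=1}^kV(t-t_j)+u_0(x_0)e^{at},
\end{equation}
and the ratio of the two sides tends to $1$ uniformly as $\eps\to0$ and $t\to-\infty$.
\end{lemma}

\begin{proof}
For $1\le R\le1/\mu_1$, let $A_j(R):=\{\mu_j/R\le r\le R\mu_j\}$ for $j\ge1$, and $A_0(R):=\{r\ge1/R\}$. The index $0$ is omitted if $u_0=0$. Let $A(R)$ be the union of these sets.

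\begin{step}
For every bounded function $\vartheta$,
\begin{equation}\label{conc}
\|\GG(\vartheta r^{-s}W^p)\|_W\le C\Big(\sup_{A(R)}|\vartheta|+R^{s-2}\|\vartheta\|_\infty\Big).
\end{equation}
\end{step}
In $\R^n$, the Newtonian potential of $|X|^{-s}U^p$ is $U$. By Newton's theorem for radial densities, the part of this potential coming from $\{|X|\notin[1/R,R]\}$ is at most $CR^{s-2}U$. We transfer this to $M$ by scaling and (F1). The region outside a fixed coordinate ball contributes at most $C\mu_j^{a+2-s}\le C\mu_j^{2-s}U_j$. Thus
\begin{equation}\label{tail}
\GG f_j\asymp U_j,\qquad \GG\big(f_j\mathbf 1_{M\setminus A_j(R)}\big)\le CR^{s-2}U_j .
\end{equation}
For $j=0$ these follow directly from (F1), and $\GG f_0-u_0=\GG((h_0-h)u_0)\to0$ uniformly.

For $j\ge1$, the ratio $\GG f_j/U_j$ tends to $1$ uniformly on $\{r\le\rho\}$ as $\rho,\eps\to0$. To see this, split the integral at the radius $\sqrt{\rho+\mu_1}$. Inside, the kernel and the measure are Euclidean up to a factor tending to $1$ by (F1), and outside we use \eqref{tail}. This proves \eqref{prof}, and the statement following it, for $W$ in place of $u$.

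Since $V(t)\asymp e^{-a|t|}$ and $t_j-t_{j+1}\to\infty$, summing geometric series gives $W\le C\max_jU_j$. It also gives, for fixed $R$,
\begin{equation}\label{dom}
W=(1+o(1))U_j\quad\text{and}\quad\sum_iU_i=(1+o(1))U_j\qquad\text{on }A_j(R).
\end{equation}
In particular $r^{-s}W^p\le C\sum_jf_j$, and \eqref{conc} follows from \eqref{tail}.

\begin{step}
Give $C^0(M)\times\R^k$ the norm $\|\phi\|_W+\max_j|c_j|$. For $\eps$ small, the operator
\[
\mathcal L(\phi,c):=\Big(\phi-\GG\big(pr^{-s}W^{p-1}\phi+\textstyle\sum_jc_jY_j\big),\ \big(\int_MY_j\phi\,dv_g\big)_j\Big)
\]
has a uniformly bounded inverse.
\end{step}
As $\mathcal L$ is a compact perturbation of the identity, it suffices to exclude a sequence with $\eps\to0$, $\|(\phi,c)\|=1$ and $\mathcal L(\phi,c)\to0$. For such a sequence let $\hat\phi:=\GG(pr^{-s}W^{p-1}\phi+\sum c_jY_j)$, so that $\|\hat\phi-\phi\|_W\to0$. The $Y_j$ have disjoint supports and satisfy $|Y_j|\le Cr^{-s}W^p$. By \eqref{conc},
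\begin{equation}\label{lin}
\|\phi\|_W\le C\Big(\sup_{A(R)}\frac{|\phi|}W+\max_j|c_j|+R^{s-2}\Big)+o(1).
\end{equation}

Take any sequence of indices $j\ge1$. By \eqref{dom} and elliptic estimates, $\mu_j^a\hat\phi(\exp_{x_0}(\mu_jX))$ converges locally uniformly in $\R^n\setminus\{0\}$ to a function $z$ with $|z|\le U$ and
\[
\Delta_\xi z-p|X|^{-s}U^{p-1}z=c_\infty Y_\infty,\qquad Y_\infty:=|X|^{-a-2}\zeta(\ln|X|),\quad c_\infty:=\lim c_j .
\]
The bound on $z$ implies that $z\in D^2_1(\R^n)$ and that the equation holds across the origin. Also $\int Y_\infty z=0$, whereas $\int Y_\infty Z=|\mathbb S^{n-1}|$. Testing with $Z$ gives $c_\infty=0$, and then (F4) gives $z=0$.

If $u_0\ne0$, then $\hat\phi$ converges locally uniformly in $\Mo$ to a bounded element of the kernel of $\Delta_g+h_0-pr^{-s}u_0^{p-1}$. This limit is zero by nondegeneracy.

So $\max_j|c_j|\to0$, and $\sup_{A(R)}|\phi|/W\to0$ for each $R$. For large $R$, \eqref{lin} contradicts the normalization.

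\begin{step}
The fixed point.
\end{step}
We look for $u=W+\phi$ with $\mathcal L(\phi,c)=(\mathcal R+\mathcal Q(\phi),0)$, where
\[
\mathcal R:=\GG\Big(r^{-s}\big(W^p-\textstyle\sum_jU_j^p\big)\Big),\qquad
\mathcal Q(\phi):=\GG\Big(r^{-s}\big((W+\phi)^p-W^p-pW^{p-1}\phi\big)\Big).
\]
By \eqref{conc} and \eqref{dom}, $\|\mathcal R\|_W=o(1)$. On the ball $\|\phi\|_W\le\delta\le1/2$, the map $\mathcal Q$ is $C\delta$-Lipschitz by \eqref{conc}, and $\mathcal Q(0)=0$. The contraction principle gives a solution of norm $o(1)$, continuous in the parameters.
\end{proof}

The function $u$ of Lemma \ref{LS} is a quasi-solution with $Y=\sum c_j\zeta(\cdot-t_j)$ and $D=o(1)$. It is a solution when $c=0$. By \eqref{prof} and Lemma \ref{Lcyl}, if $|\tau-t_i|\ge1$ for all $i$, then
\begin{equation}\label{Mc}
\MM(\tau)=\sum_{t_i<\tau}w_ic_i,\qquad w_i:=\int\zeta(t-t_i)\tilde y\,dt=1+o(1).
\end{equation}

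\begin{proof}[Proof of Proposition \ref{PB}]
(i) Take $u_0=0$, $k=1$ and $h=h_0+\lambda$ with $|\lambda|\le\delta$, where $\delta$ is small. For fixed $\lambda$, as $\mu_1\to0$, the function $\mu_1^{-a}\GG f_1$ converges to a positive multiple of $G_h(x_0,\cdot)$ away from $x_0$. So does $\mu_1^{-a}u$, in $C^1_{\rm loc}$ by elliptic estimates. The numbers $\sigma_{h_0\pm\delta}$ have opposite signs, by (F1) if $n=3$. By Lemma \ref{Lbal}(b) and \eqref{Mc}, $c_1$ has opposite signs at $\lambda=\pm\delta$ when $\mu_1$ is small. Hence $c_1=0$ for some $\lambda\in(-\delta,\delta)$. Let $\mu_1\to0$ and $\delta\to0$ along a diagonal sequence.

\smallskip
(ii) Take $k=1$, $\mu_1=\ell^4$ and $h=h_0+\lambda\chi_\ell$ with $|\lambda|\le\delta$. Then $\eps\to0$ as $\ell\to0$. By \eqref{prof}, Lemma \ref{Lbal}(a) applies with $\dd\nu^{-2}=u_0(x_0)$. Since $\sqrt{\mu_1\nu}=o(\ell)$, we may take $\varphi=\varphi_{h_0}+\lambda$ in \eqref{b2}. Thus
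\[
w_1c_1/\mu_1^2=I\big(u_0(x_0)/\kappa_s-\varphi_{h_0}-\lambda\big)+o(1).
\]
This has opposite signs at $\lambda=\pm\delta$, so $c_1$ vanishes in between.

\smallskip
(iii) Let $u$ be a tower with consecutive peaks $\ln\mu_j\downarrow-\infty$; recall that $n\ge7$. We cut off all bubbles after the $j$-th one. Fix a small $\delta>0$, and set $\rho:=\delta\mu_j$ and $\Omega:=\{\mu_{j+1}/\delta<r<\rho\}$. For large $j$, (P1) and (P3) give $r^au\le C\delta^a$ in $\Omega$, and $\rho^au\asymp\delta^a$ on $\{r=\rho\}$.

After rescaling $\{r\le\rho\}$ to unit size, the boundary values of $u$ and the potential are both small. The contraction principle then gives a continuous solution $\tilde u$ of the equation in $\{r<\rho\}$, equal to $u$ on the boundary, with $\tilde u\asymp\mu_j^{-a}$.

In $\Omega$, the difference $z:=u-\tilde u$ solves $\Delta_gz+(h_0-b)z=0$, where $0\le r^2b\le C\delta^{2-s}\le1$. Since $\Delta_gr^{3-n}=(n-3+O(r^2))r^{1-n}$, the function $r^{3-n}$ is a positive strict supersolution. From here on the constants may depend on $\delta$. The maximum principle gives $|z|\le C\mu_{j+1}^{-a}(\mu_{j+1}/r)^{n-3}$ in $\Omega$. With interior estimates,
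\[
|z|+\rho|\nabla z|\le C(\mu_{j+1}/\mu_j)^{a-1}u\quad\text{on }\{\rho/4\le r\le\rho/2\}.
\]
Let $u_j:=(1-\chi_{\rho/2})u+\chi_{\rho/2}\tilde u$. This positive function is a solution for a continuous potential $h_j$, which equals $h_0$ outside the last annulus. By \eqref{law},
\[
\|h_j-h_0\|_\infty\le C\mu_j^{-2}(\mu_{j+1}/\mu_j)^{a-1}\le C\mu_{j+1}/\mu_j\to0 .
\]
Since $u_j(x_0)\asymp\mu_j^{-a}\to\infty$, the potential $h_0$ is unstable.

\smallskip
(iv) Here $a>2$, and the potentials considered form an admissible family. Take $u_0=0$, and define
\[
\Psi(x):=\int_\R\big(\varphi_{h_0}+\psi(e^{x+\sigma})\big)e^{2\sigma}VV'd\sigma .
\]
By \eqref{psi}, $\Psi(0)>0$, and $\Psi(x)\to-I\varphi_*<0$ as $x\to-\infty$. Fix $x_-<0$ with $\Psi(x_-)<0$, and define $x_*$ by $2a^2\dd^2e^{x_*}=I\varphi_*$. For $(x_1,\dots,x_k)$ in the cube $[x_-,0]\times[x_*-1,x_*+1]^{k-1}$, choose the scales by
\[
t_1:=\ln\ell+x_1,\qquad (a-2)t_j:=at_{j-1}+x_j\quad(2\le j\le k).
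\]
Then $(\mu_j/\mu_{j-1})^a=e^{x_j}\mu_j^2$ and $t_j-t_{j-1}=(2t_{j-1}+x_j)/(a-2)$. So $\eps\to0$ as $\ell\to0$, uniformly in $k$ and on the cube. All the errors below are uniform in $h$, $k$, $j$ and on the cube, since our lemmas apply to arbitrary sequences of these data.

Let $F_j:=\sum_{i\ge j}w_ic_i$, with $F_{k+1}:=0$. For $j\ge2$ we have $F_j=\MM(\tau_j)$ with $\tau_j:=(t_j+t_{j-1})/2$. As $e^{\tau_j}=o(\ell)$, $\Phi$ tends to $\varphi_*$ uniformly on $(-\infty,\tau_j]$. By \eqref{prof} and \eqref{b2},
\[
F_j=\big(2a^2\dd^2e^{x_j}-I\varphi_*+o(1)\big)\mu_j^2=\big(I\varphi_*(e^{x_j-x_*}-1)+o(1)\big)\mu_j^2 .
\]
For $j=1$, we use \eqref{po1} at $\tau=t_0$. There $|E|+y^2=O(\mu_1^{2a})=o(\mu_1^2)$. In the integral, substitute $t=t_1+\sigma$ and divide by $\mu_1^2$. The integrand is then bounded by $Ce^{2\sigma}\min\{1,e^{-2a\sigma}\}$. For fixed $\sigma$ we have $y\to V$, $y'\to V'$, $\eta\to0$ and $\Phi=\varphi_{h_0}+\psi(e^{x_1+\sigma})+o(1)$. By dominated convergence,
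\[
F_1=\MM(t_0)=(\Psi(x_1)+o(1))\mu_1^2 .
\]
In particular $F_{j+1}=O(\mu_{j+1}^2)=o(\mu_j^2)$ for all $j\geq1$, so $w_jc_j=F_j+o(\mu_j^2)$.

Therefore, for $\ell$ below a threshold independent of $k$, each $c_j$ is negative on the face of the cube where $x_j$ is minimal and positive on the opposite face. By the Poincar\'e-Miranda theorem, $c=0$ at some point of the cube. The corresponding $u$ is a solution, and by \eqref{prof} each of its $k$ bubbles contributes a fixed amount to $\int_Mr^{-s}u^qdv_g$. This integral equals $\int_M(|\nabla u|^2+hu^2)dv_g$, so these solutions are unbounded in $H_1^2(M)$.
\end{proof}

\end{document}
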